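\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Apt}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
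\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\title[Hecke algebras as fusion algebras]{Hecke algebras of $p$-adic groups as fusion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the Hecke algebra of a split, simply connected, almost simple group over a non-archimedean local field, relative to its first principal congruence subgroup, is the fusion algebra of a rigid $C^*$-tensor category whose irreducible objects are the double cosets. The group may have any Dynkin type, and the residue characteristic $p$ is assumed odd and very good. Over function fields the same holds for the $n$th congruence subgroup whenever $2n-1$ is prime to $p$. The categories are obtained by quantizing polygons in the Bruhat--Tits building. They have integer dimensions, their proper full tensor subcategories are finite, and in higher rank they have property (T). As an example we realize Hecke algebras of $SL_2(\ZZ[1/p])$, for $p=3,5,7,11$, by quantum doubles of compact quantum groups.
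\end{abstract}

\maketitle

\section{Introduction}

A compact open subgroup $K$ of a locally compact group $G$ gives rise to an algebra $\Hh(G,K)$ with a distinguished basis, formed by the double cosets, and with positive structure constants. The fusion algebra of a rigid $C^*$-tensor category has the same features. These two kinds of algebras meet in the theory of quantum Hecke pairs of Skalski, Vergnioux and Voigt \cite{SVV}. They observe that a compact quantum group $\HH$ is open in its quantum double $\HH\bowtie\hat\HH$, and that the Hecke algebra of this pair is the fusion algebra of $\Rep(\HH)$. When $\HH$ is the Drinfeld--Jimbo deformation of a compact semisimple Lie group, the double is a quantization of the corresponding complex group \cite{VY}. Over the complex numbers, quantization thus turns double cosets into irreducible objects of a tensor category.

One can ask whether something similar happens over non-archimedean fields, where the Hecke algebras of number theory live. Since the unit occurs exactly once in the product of an irreducible object with its conjugate, the irreducible objects would have to correspond, for $G$ unimodular, to the elements
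\begin{equation}\label{eq_basis}
  e_g=[K:K\cap gKg^{-1}]^{-1/2}\,1_{KgK}\in\Hh(G,K),
\end{equation}
with $K$ of volume $1$. The most familiar choices of $K$ are discouraging. For an Iwahori subgroup the generators satisfy $e^2=1+(q^{1/2}-q^{-1/2})e$, so the structure constants are not integers. For a hyperspecial subgroup the Satake isomorphism does lead to a representation ring, but it does not take double cosets to irreducible characters. Arano and Vaes \cite{AV} attach a rigid $C^*$-tensor category to every pair $(G,K)$. It contains $\Rep(K)$, and for infinite $K$ it has infinitely many irreducible objects over each double coset.

\bigskip

We show here that the answer is positive for principal congruence subgroups. Let $\bG$ be a split, simply connected, almost simple group, and let $F$ be a non-archimedean local field with ring of integers $\Oo$, maximal ideal $\fp$ and residue characteristic $p$. Put $G=\bG(F)$ and $K(n)=\ker(\bG(\Oo)\to\bG(\Oo/\fp^n))$. Our main result, Theorem~\ref{thm_main}, is the following. \emph{If $p$ is odd and very good for $\bG$, then $\Hh(G,K(1))$ with the basis \eqref{eq_basis} is the fusion algebra of a rigid $C^*$-tensor category. The same is true of $\Hh(G,K(n))$ if $p\nmid 2n-1$ and $p\in\fp^n$.} The last condition is automatic for function fields. We view these categories as non-archimedean counterparts of the representation categories of the Drinfeld--Jimbo compact quantum groups.

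\bigskip

The article is organized as follows. Section~\ref{sec_prelim} gathers what we need about module categories, Moy--Prasad subgroups and the Weil representation. By a theorem of Ganapathy it is enough to consider $F=\FF_q(\!(t)\!)$. The Lie algebra of $K(n)$ is then Lagrangian for an invariant $\FF_q$-valued quadratic form on the Lie algebra of $G$. For $n=1$ this is the Manin pair behind Drinfeld's Yangian \cite{Drinfeld}. We regard $K(n)$ as one member of a family of ``Lagrangian subgroups'', namely the Moy--Prasad subgroups of depth $n-\frac12$ at generic points of the building.

In Section~\ref{sec_local} we construct a multifusion category at every point of the building. Near such a point, the polygons with prescribed sides form a vector space with an alternating form, which we quantize. The form is the orthogonal analogue of the Maslov form in the version of Thomas \cite{Thomas}, and we normalize its quantization by oriented Lagrangians, as Gurevich and Hadani do \cite{GH}. This linear step is closely related to the extensions of pointed fusion categories by orthogonal groups studied in \cite{TY}, \cite{ENO} and \cite{EG}. The essential nonlinear ingredient is the phase of Proposition~\ref{prp_phase}, which comes from the gauge action of $G$ on connections. It identifies the quantizations of all polygons with the same sides, and so produces multiplicity spaces and associators, see Theorem~\ref{thm_local}.

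In Section~\ref{sec_global} we glue the local categories. We build a free module over them one chamber at a time, and obtain the global category as its category of endomorphisms. The induction is modelled on the chamber by chamber construction of buildings \cite{Ronan}. For the affine Hecke category of geometric representation theory, a presentation by local pieces was obtained by Tao and Travkin \cite{TT}; in our situation the existence of the global category is the point at issue.

Section~\ref{sec_appl} contains applications. The dimensions in our categories are unbounded powers of $q$, while all proper full tensor subcategories are finite. In rank at least two the categories have property (T), see Proposition~\ref{prp_T}. Earlier examples with property (T) come from groups \cite{BP}, \cite{AV}, from $q$-deformations \cite{Arano}, \cite{PV} and from triangle presentations \cite{VV}. Finally, for $SL_2(\QQ_p)$ with $p=3,5,7,11$ we construct a fiber functor. This yields quantum Hecke pairs in the sense of \cite{SVV} whose Hecke algebra is that of the classical pair $(SL_2(\ZZ[1/p]),\Gamma(p))$. We do not construct fiber functors in general. Our method also leaves open the small primes and the remaining levels, in particular $n\geq2$ for $F=\QQ_p$.

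\section{Preliminaries}\label{sec_prelim}

This section sets up the three tools used later. General references are \cite{EGNO}, \cite{NT} and \cite{NY} for tensor categories and their modules, \cite{MP} and \cite{Ronan} for buildings and filtration subgroups, and \cite{Gerardin} for the Weil representation.

\subsection{Module categories}\label{sec_modules}

Our categories are semisimple $C^*$-categories with finite dimensional morphism spaces. Functors preserve the involution and coherence isomorphisms are unitary. When we drop these two requirements we speak of the \emph{linear setting}. Module categories are right modules, and may have infinitely many irreducible objects.

Let $\Gg$ be a multifusion category, $1_0$ an irreducible summand of its unit, and $\Gg_0\subset1_0\Gg1_0$ a full fusion subcategory. A $\Gg_0$-module $\Mm$ with finitely many irreducible objects is the category of left modules in $\Gg_0$ over a $Q$-system $Q$. The \emph{induced} module $\Ind\Mm$ is the category of left $Q$-modules in $1_0\Gg$. It contains $\Mm$ as a full subcategory which generates it, and Frobenius reciprocity gives
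\begin{equation}\label{eq_ind_hom}
  \Hom(\mu',\mu\otimes\sigma)=0\qquad\text{for $\mu,\mu'\in\Mm$ and irreducible $\sigma\notin\Gg_0$.}
\end{equation}
For every $\Gg$-module $\Nn$, restriction is an equivalence
\begin{equation}\label{eq_ind_univ}
  \Fun_{\Gg}(\Ind\Mm,\Nn)\simeq\Fun_{\Gg_0}(\Mm,\Nn1_0),
\end{equation}
since both sides are the category of right $Q$-modules in $\Nn1_0$. This also holds in the linear setting.

Consider a pseudofunctor $f\mapsto\Aa_f$ from a poset $\Pp$ to categories. An object of $\lim\Aa_f$ is a family of objects of the $\Aa_f$, together with isomorphisms along the transition functors which satisfy the cocycle condition. We use the following two forms of the fact that local systems on a contractible space are constant. Suppose that the nerve of $\Pp$ is contractible. If all transition functors are equivalences, then so are the projections $\lim\Aa_f\to\Aa_f$. Moreover, a functor from $\Pp$ to a groupoid is isomorphic to a constant functor, whose value is unique up to a unique compatible isomorphism.

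\subsection{Moy--Prasad subgroups}\label{sec_MP}

Let $\bG$ be a split, simply connected, almost simple group with split maximal torus $\bT$. We assume throughout that $q$ is a power of an odd prime $p$ which is very good for $\bG$. This means that $p\nmid N$ for $SL_N$, that $p>3$ in the exceptional types, and that $p>5$ in type $E_8$. Then $\bG$ has a representation $E$ over $\FF_q$ whose trace form is nondegenerate on the Lie algebra: the natural representation in the classical types, and the adjoint one otherwise.

Until Theorem~\ref{thm_main} we take $F=\FF_q(\!(t)\!)$. We write $G=\bG(F)$, and $\g\subset\End(E)\otimes F$ for its Lie algebra. We fix $n\geq1$ and put
\begin{displaymath}
  m=2n-1,\qquad r=m/2,\qquad B(Y,Z)=\text{the coefficient of $t^m$ in }\Tr(YZ).
\end{displaymath}
We assume that $p\nmid m$. The form $B$ on $\g$ is symmetric and $G$-invariant.

Let $\Apt=X_*(\bT)\otimes\RR$ be the standard apartment. For $x\in\Apt$ and $s\in\RR$, use the weight decomposition of $\End(E)$ to define
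\begin{displaymath}
  \fe_{x,s}=\textstyle\bigoplus_\gamma\End(E)_\gamma\otimes t^{\lceil s-\gamma(x)\rceil}\Oo,\qquad\g_{x,s}=\g\cap\fe_{x,s}.
\end{displaymath}
We have $\fe_{x,s}\fe_{x,s'}\subset\fe_{x,s+s'}$ and $\g_{x,s}^\perp=\g_{x,(m-s)+}$, where a subscript $s+$ denotes the union over all $s'>s$. For $s\geq0$ the group $G_{x,s}$ is generated by the root elements $u_\alpha(z)$ with $\operatorname{val}(z)+\alpha(x)\geq s$ and by the kernel of $\bT(\Oo)\to\bT(\Oo/t^{\lceil s\rceil})$. By conjugation, $G_{x,s}$ and $\g_{x,s}$ are defined at all points of the Bruhat--Tits building. The parahoric subgroup $P_x=G_{x,0}$ is the stabilizer of $x$. We put
\begin{displaymath}
  M_x=G_{x,r},\qquad V_x=\g_{x,r}/\g_{x,r+}.
\end{displaymath}
Then $B$ is nondegenerate on $V_x$, the group $M_x$ acts trivially on $V_x$, and $u_\alpha(z)\mapsto zX_\alpha$ defines the Moy--Prasad isomorphism $M_x/G_{x,r+}\cong V_x$.

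We call the hyperplanes $\alpha(x)=j$, for $\alpha$ a root and $j\in\frac12\ZZ$, \emph{walls}, and those with $j\notin\ZZ$ \emph{odd walls}. They cut $\Apt$ into a copy of the affine Coxeter complex, scaled by $\frac12$. This extends to a $G$-invariant subdivision of the building. Its simplices will be called \emph{cells} and its maximal simplices \emph{chambers}, and $x\leq y$ means that $x$ is a face of $y$. The objects $P_x$, $M_x$, $V_x$ only depend on the cell of $x$. The usual closed fundamental alcove $\Delta$ is a strict fundamental domain for $G$. So every cell is conjugate to a unique cell of $\Delta$, its \emph{type}, and distinct faces of a chamber have distinct types.

For a chamber $c$ we have $V_c=0$, so that $L_c=\g_{c,r}$ satisfies $L_c^\perp=L_c$. We write $K_c=G_{c,r}$. If $x\leq c$, then $G_{x,r+}\subset K_c\subset M_x\subset P_c$, and $K_c/G_{x,r+}$ corresponds to the Lagrangian subspace $L_c/\g_{x,r+}$ of $V_x$. Let $o$ be the chamber with closure $\frac12\Delta$. Then $K=K_o$ is the congruence subgroup $K(n)$, and $I=P_o$ is an Iwahori subgroup.

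Let $\pr:\End(E)\otimes F\to\g$ be the orthogonal projection for the trace form, and let $D=t\,d/dt$. Both maps preserve the spaces $\fe_{x,s}$, $x\in\Apt$. Computing in the representation $E$, we define an approximate logarithm and the gauge action by
\begin{displaymath}
  \ell(g)=\tfrac12\pr(g-g^{-1}),\qquad g\cdot A=gAg^{-1}-(Dg)g^{-1}\qquad(g\in G,\ A\in\g).
\end{displaymath}
The map $\ell$ is equivariant for conjugation.

\begin{lemma}\label{lem_log}
  Let $x\in\Apt$. We have $(Dg)g^{-1}\in\g_{x,s}$ for $g\in G_{x,s}$. The map $\ell$ induces the Moy--Prasad isomorphism $M_x/G_{x,r+}\to V_x$, and for $h,h'\in M_x$ and $A\in\g_{x,0}$ we have
  \begin{align}
    \ell(h'h)&\equiv\ell(h')+\ell(h)+\tfrac12[\ell(h'),\ell(h)]\mod\g_{x,3r},\label{eq_BCH}\\
    h\cdot A&\equiv A-D\ell(h)-[A,\ell(h)]\mod\g_{x,2r}.\label{eq_gauge}
  \end{align}
\end{lemma}

\begin{proof}
  The map $g\mapsto(Dg)g^{-1}$ is a $1$-cocycle. It sends $u_\alpha(z)$ to $(Dz)X_\alpha$, and $\lambda(z)$ to $z^{-1}(Dz)\,d\lambda$ for a cocharacter $\lambda$. This gives the first claim.

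  For $h\in M_x$ we have $h=1+u$ with $u\in\fe_{x,r}$, and the class of $u$ modulo $\fe_{x,2r}$ is additive in $h$. On generators it is $zX_\alpha$ or a toral element of $\g$. Hence $u\equiv\ell(h)$ modulo $\fe_{x,2r}$, which gives the second claim and \eqref{eq_gauge}. Finally $\frac12(h-h^{-1})\equiv u-\frac12u^2$ modulo $\fe_{x,3r}$, and substituting $u'+u+u'u$ for $u$ gives \eqref{eq_BCH}.
\end{proof}

\subsection{The Weil representation}

Fix a nontrivial character $\psi$ of $\FF_q$, and let $\chi$ be the quadratic character of $\FF_q^\times$. Let $S$ be a finite dimensional $\FF_q$-vector space with an alternating form $\Omega$, possibly degenerate. A \emph{Lagrangian} of $S$ is a maximal isotropic subspace $\Lambda$, and an \emph{oriented Lagrangian} is a non-zero element $\omega$ in the top exterior power of some $\Lambda$. By the Stone--von Neumann theorem there is, up to equivalence, a unique irreducible family of unitaries $\pi(v)$, $v\in S$, on a Hilbert space $\Ww(S)$ such that
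\begin{displaymath}
  \pi(v')\pi(v)=\psi(\tfrac12\Omega(v',v))\,\pi(v'+v),\qquad\pi(v)=1\text{ for }v\in\rad S.
\end{displaymath}
We have $\dim\Ww(S)=|S|/|\Lambda|$, and the vectors fixed by $\pi(\Lambda)$ form a line. Two such lines are never orthogonal: since $\Tr\pi(v)=0$ for $v\notin\rad S$, the product of the two averaging projections has positive trace.

We use two properties of the Weil representation $\varrho$ of $Sp(S/\rad S)$ on $\Ww(S)$, see \cite{Gerardin}. The stabilizer of $\Lambda$ acts on the corresponding line by $\chi$ of the determinant on $\Lambda/\rad S$. The Weil representation of an orthogonal sum restricts to the tensor product of the Weil representations of the summands.

Fix an oriented Lagrangian $\omega_0$ and a unit vector $|\omega_0\rangle$ in its line. By the first property, the formula $|z\,g\omega_0\rangle=\chi(z)\varrho(g)|\omega_0\rangle$, $z\in\FF_q^\times$, defines a unit vector $|\omega\rangle$ for every oriented Lagrangian. Another choice multiplies all these vectors by one phase. Consequently an isomorphism $g:S\to\tilde S$ induces a unique unitary $g_*:\Ww(S)\to\Ww(\tilde S)$ with $g_*\pi(v)=\pi(gv)g_*$ and $g_*|\omega\rangle=|g\omega\rangle$, and $g\mapsto g_*$ is functorial; compare \cite{GH}.

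\begin{lemma}\label{lem_weil}
  Let $S',S_2\subset S$ be orthogonal subspaces such that $S_1=S'+S_2$ contains $S_1^\perp$. Let $\phi:S_2\to S''$ be a form preserving surjection with kernel $S'\cap S_2$. There is a unique isometry $J:\Ww(S')\otimes\Ww(S'')\to\Ww(S)$ such that
  \begin{displaymath}
    J(\pi(v')\otimes\pi(\phi v))=\pi(v'+v)J,\qquad J(|\omega'\rangle\otimes|\omega''\rangle)=|\omega'\wedge\tilde\omega''\rangle
  \end{displaymath}
  for $v'\in S'$, $v\in S_2$ and all oriented Lagrangians $\omega'$, $\omega''$. Here $\tilde\omega''$ is obtained by lifting a basis to $S_2$. The image of $J$ is the space of vectors fixed by $\pi(S_1^\perp)$.
\end{lemma}

\begin{proof}
  Since $\ker\phi\subset\rad S'$, the product $\omega'\wedge\tilde\omega''$ is independent of the lift. It is an oriented Lagrangian of $S_1$, hence of $S$. Choose complements $T'\subset S'$, $T_2\subset S_2$ of the radicals. Then $S_1=T'\oplus T_2\oplus S_1^\perp$, and $S_1^\perp$ is a Lagrangian of $(T'\oplus T_2)^\perp$. So there is an isometry $J$ with the first property, it is unique up to a phase, and it has the stated image. It also intertwines the Weil representations of $Sp(T')\times Sp(T_2)$. The two sides of the second formula are fixed by the same Lagrangian, hence proportional. Their ratio is invariant under $Sp(T')\times Sp(T_2)$ and under rescaling of $\omega'$ and $\omega''$. It is therefore constant, and we normalize it to be $1$.
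\end{proof}

\section{Polygons and the local categories}\label{sec_local}

In this section we enlarge $\Hh(G,K)$ so that it includes all the subgroups $K_c$, and categorify the finite dimensional subalgebra attached to each cell. Triangles will give the multiplicity spaces, quadrilaterals the associator, and pentagons the pentagon equation.

\subsection{Hecke operators}

Let $\XX$ be the disjoint union of the sets $G/K_c$ over the chambers $c\subset\Delta$. A point $a=gK_c$ lies over the chamber $|a|=gc$. Its stabilizer is $K_a=K_{|a|}$, and we put $L_a=L_{|a|}$. The $G$-orbit of a pair is denoted $\sigma=[a,b]$, and $\bar\sigma=[b,a]$. Let $\delta(\sigma)=\delta(a,b)$ be the number of odd walls separating $|a|$ from $|b|$ in an apartment containing both. The decompositions into root spaces and root subgroups give
\begin{displaymath}
  \dim L_a/(L_a\cap L_b)=\delta(a,b),\qquad[K_a:K_a\cap K_b]=q^{\delta(a,b)}.
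\end{displaymath}

Let $e_\sigma$ be $q^{-\delta(\sigma)/2}$ times the characteristic function of $\sigma\subset\XX\times\XX$. These matrices span a $*$-algebra $\Hh$, with $e_\sigma^*=e_{\bar\sigma}$. We write $1_c$ both for the diagonal orbit in $G/K_c$ and for the corresponding projection. The corner $1_o\Hh1_o$ is $\Hh(G,K)$ with the basis \eqref{eq_basis}. The $e_\sigma$ are orthonormal for the scalar product $\langle e,e'\rangle=\sum_c(ee'^*)(K_c,K_c)$, and right multiplication by $e_{\bar\sigma}$ is adjoint to right multiplication by $e_\sigma$. Comparing row sums we obtain
\begin{equation}\label{eq_additive}
  e_{[a,b]}e_{[b,b']}=e_{[a,b']}\qquad\text{if }\delta(a,b)+\delta(b,b')=\delta(a,b').
\end{equation}

We will need a parity observation. The reflection in a wall which is not odd permutes without fixed points the odd walls separating a chamber from its mirror image. Hence two chambers of $\Apt$ of the same type are separated by an even number of odd walls. If $\varepsilon(a)$ is the number of odd walls between $o$ and the type of $|a|$, it follows that
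\begin{displaymath}
  w(a,b)=\tfrac12(\delta(a,b)+\varepsilon(a)-\varepsilon(b))
\end{displaymath}
is an integer, which only depends on $[a,b]$.

\subsection{Small polygons}

\begin{definition}
  A \emph{small polygon} is a tuple $a=(a_0,\ldots,a_k)$ in $\XX$, $k\geq1$, such that the chambers $|a_i|$ have a common face $x$. Its \emph{sides} are the pairs $(a_{i-1},a_i)$, $1\leq i\leq k$, and its \emph{base} is $(a_0,a_k)$. Writing $L_i=L_{a_i}$, we let $S(a)$ be the $\FF_q$-vector space of tuples of cosets $v=(v_0,\ldots,v_k)$, $v_i\in\g/L_i$, such that $v_0=L_0$, $v_k=L_k$ and $v_{i-1}\cap v_i\neq\emptyset$ for all $i$.
\end{definition}

Given $v\in S(a)$, choose $\xi_i\in v_{i-1}\cap v_i$ for $1\leq i\leq k$, and put
\begin{equation}\label{eq_xi}
  \xi_0=\xi_{k+1}=0,\qquad l_i=\xi_{i+1}-\xi_i\in L_i\quad(0\leq i\leq k).
\end{equation}
Every family $l_i\in L_i$ with $\sum l_i=0$ arises in this way. All $\xi_i$ lie in $\g_{x,r}$, so $S(a)$ is finite dimensional and we may compute in $V_x$. We define
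\begin{equation}\label{eq_Omega}
  \Omega(v',v)=m\sum_{i=0}^kB(l_i',\xi_i).
\end{equation}

\begin{lemma}\label{lem_form}
  Formula \eqref{eq_Omega} defines an alternating form on $S(a)$. Its radical consists of the tuples $(u+L_i)_i$ with $u\in L_0\cap L_k$. Its Lagrangians have dimension
  \begin{displaymath}
    \nu(a)=\tfrac12\Big(\sum_{i=1}^k\delta(a_{i-1},a_i)-\delta(a_0,a_k)\Big)=\sum_{i=1}^kw(a_{i-1},a_i)-w(a_0,a_k).
  \end{displaymath}
\end{lemma}

\begin{proof}
  Since $L_i$ is isotropic, $2B(l_i,\xi_i)=B(\xi_{i+1},\xi_{i+1})-B(\xi_i,\xi_i)$. So the right-hand side of \eqref{eq_Omega} is alternating in $(\xi',\xi)$. It depends on $\xi$ only through $v$, hence on $\xi'$ only through $v'$. In $V_x^{k+1}$, the orthogonal of $\{l'\in\bigoplus L_i:\sum l'_i=0\}$ is the sum of $\bigoplus L_i$ and the diagonal. As $m\neq0$ in $\FF_q$, this gives the radical.

  Let $2N=\dim V_x$, let $z$ be the dimension of the image of $\bigcap L_i$ in $V_x$, and put $\delta_i=\delta(a_{i-1},a_i)$. The families $(l_i)$ form a space of dimension $(k-1)N+z$ in $V_x^{k+1}$. Those giving $v=0$ correspond to $\xi_i\in L_{i-1}\cap L_i$, and form a subspace of dimension $kN-\sum\delta_i$. Thus $\dim S(a)=\sum\delta_i-N+z$, while $\dim\rad S(a)=N-\delta(a_0,a_k)-z$. The dimension of a Lagrangian is the mean of these two numbers.
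\end{proof}

We write $\Ww(a)=\Ww(S(a))$. A diagonal $(j,j')$, $j<j'$, cuts $a$ into the polygons
\begin{displaymath}
  a'=(a_j,\ldots,a_{j'}),\qquad a''=(a_0,\ldots,a_j,a_{j'},\ldots,a_k).
\end{displaymath}
Extension by zero identifies $S(a')$, with its form, with a subspace $S'\subset S(a)$. Given $v''\in S(a'')$ and $u\in v''_j\cap v''_{j'}$, we obtain a \emph{rigid lift} of $v''$ to $S(a)$ by inserting the cosets $u+L_i$ for $j<i<j'$. The rigid lifts form a subspace $S_2$, with a surjection $\phi:S_2\to S(a'')$ whose kernel is $S'\cap S_2=\rad S'$. We have
\begin{equation}\label{eq_S1}
  S_1=S'+S_2=\{v\in S(a):v_j\cap v_{j'}\neq\emptyset\}.
\end{equation}

Let us check the hypotheses of Lemma~\ref{lem_weil}. For a rigid lift $v$ we can take $\xi_i=u$ for $j<i\leq j'$. Then \eqref{eq_Omega} shows that $\phi$ preserves the forms, and that $\Omega(v',v)=mB(\sum l_i',u)=0$ for $v'\in S'$. Next, the element of $\rad S'$ given by $u\in L_j\cap L_{j'}$ pairs with an arbitrary $v\in S(a)$ to $mB(u,\xi_j-\xi_{j'})$. This vanishes for all $u$ exactly when $\xi_j-\xi_{j'}\in L_j+L_{j'}$. So $S_1$ is the orthogonal of the isotropic subspace $\rad S'$, and it contains $S_1^\perp$. We multiply the resulting isometry $J$ by a sign, and put
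\begin{displaymath}
  J_{jj'}=\chi(-1)^{\nu(a')\sum_{i=1}^jw(a_{i-1},a_i)}\,J:\Ww(a')\otimes\Ww(a'')\to\Ww(a).
\end{displaymath}

\begin{lemma}\label{lem_assoc}
  Suppose that two non-crossing diagonals cut $a$ into polygons $b^0$, $b^1$, $b^2$. Then the two isometries $\Ww(b^2)\otimes\Ww(b^1)\otimes\Ww(b^0)\to\Ww(a)$, obtained by gluing along the diagonals in either order, coincide.
\end{lemma}

\begin{proof}
  Let $b^0$ contain the base of $a$. Each element of $S(b^i)$ lifts to $S(a)$ by extension by zero across its base and by rigid lifts across its sides. The same lifts can be used for both orders of gluing. So both isometries intertwine an irreducible family of unitaries with the same operators, and are proportional. We compare them on one vector $|\omega_2\rangle\otimes|\omega_1\rangle\otimes|\omega_0\rangle$, writing $\nu_i=\nu(b^i)$.

  Suppose that $b^1$ is attached to $b^0$ and $b^2$ to $b^1$. Let $w_1$ and $w_2$ be the sums of $w$ over the sides of $b^0$ and of $b^1$ that precede the respective diagonals. Both orders give $|\tilde\omega_2\wedge\tilde\omega_1\wedge\tilde\omega_0\rangle$, and the exponents of $\chi(-1)$ are $\nu_1w_1+\nu_2(w_1+w_2)$ and $\nu_2w_2+(\nu_1+\nu_2)w_1$, which agree.

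  Suppose now that both are attached to $b^0$, with $b^1$ preceding $b^2$. The two orders give $|\tilde\omega_2\wedge\tilde\omega_1\wedge\tilde\omega_0\rangle$ and $|\tilde\omega_1\wedge\tilde\omega_2\wedge\tilde\omega_0\rangle$, which differ by $\chi(-1)^{\nu_1\nu_2}$. By Lemma~\ref{lem_form}, gluing $b^1$ first adds $\nu_1$ to the sum of $w$ over the sides preceding $b^2$. Hence the signs differ by the same factor.
\end{proof}

\subsection{Bending}

Two small polygons $a$, $b$ with $k$ sides are \emph{congruent} if corresponding sides, as well as the bases, lie in the same $G$-orbits. Equivalently, there is a \emph{bending} $h:a\to b$, by which we mean a tuple $(h_0,\ldots,h_k)\in G^{k+1}$ such that
\begin{displaymath}
  h_ia_i=h_{i+1}a_i=b_i\quad(0\leq i\leq k),\qquad\text{where }h_{k+1}=h_0.
\end{displaymath}
Thus $h_0$ moves the base and $h_i$ moves the $i$th side. Bendings form a groupoid. We call $h$ \emph{based} if $h_0=1$. Every bending is uniquely a based one followed by a constant one $(g,\ldots,g)$.

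Let $h$ be based and let $x$ be a common face of the $|a_i|$. Since $h_i^{-1}h_{i+1}\in K_{a_i}$, all $h_i$ belong to $M_x$. Hence $|b_i|=|a_i|$ and $S(b)=S(a)$. The elements $\xi_i=\ell(h_i)$ satisfy \eqref{eq_xi} and define $v(h)=(\xi_i+L_i)_i\in S(a)$, which is additive in $h$.

\begin{lemma}\label{lem_param}
  The element $v(h)$ only depends on $a$ and $b$. It gives a bijection from the set of polygons $b$ which are congruent to $a$ and have the same base onto $S(a)$. For a diagonal $(j,j')$, the orbit $[b_j,b_{j'}]$ determines and is determined by the class of $v(h)$ modulo $S_1$.
\end{lemma}

\begin{proof}
  The map $\ell$ identifies the orbit $M_xa_i$ with $\g_{x,r}/L_i$, and $M_x$ acts there by the translations from $V_x$. An element of $G$ taking one point of this orbit to another lies in $M_x$. So two pairs in $M_xa_i\times M_xa_{i'}$ are in the same $G$-orbit exactly when their differences, which are cosets of $L_i$ and of $L_{i'}$, intersect. All claims follow from this, the definition of $S(a)$ and \eqref{eq_S1}.
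\end{proof}

The operators $\pi(v(h))$ only compose up to a phase, which we now correct. For $a=gK_c\in\XX$ put $A_a=g\cdot0=-(Dg)g^{-1}$. By Lemma~\ref{lem_log} this is well defined modulo $L_a$, and $A_{g'a}\equiv g'\cdot A_a$ modulo $L_{g'a}$. For a based bending $h:a\to b$, with $\xi_i=\ell(h_i)$ and $l_i=\xi_{i+1}-\xi_i\in L_{a_i}=L_{b_i}$, we can therefore define
\begin{displaymath}
  \Phi(h)=\frac12\sum_{i=0}^kB(l_i,A_{a_i}+A_{b_i})\in\FF_q.
\end{displaymath}
Since $\sum l_i=0$, the value $\Phi(h)$ does not change when $h$ is conjugated by an element of $G$.

\begin{proposition}\label{prp_phase}
  For composable based bendings $h$, $h'$ we have
  \begin{displaymath}
    \Phi(h'h)=\Phi(h')+\Phi(h)+\tfrac12\Omega(v(h'),v(h)).
  \end{displaymath}
\end{proposition}

\begin{proof}
  Let $a$ be the source of $h$. After conjugation we may assume that $x\subset\Delta$. Let $A_i$, $A_i'$, $A_i''$ be the elements attached to the $i$th vertices of $a$, $ha$, $h'ha$. These vertices are of the form $gK_c$ with $g\in P_x$, so all three elements lie in $\g_{x,0}$. Put $\nabla_iY=DY+[A_i,Y]$. Applying \eqref{eq_gauge} to $h_i$ and to $h'_{i+1}$ we get
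  \begin{equation}\label{eq_increment}
    A_i'-A_i\equiv-\nabla_i\xi_i,\qquad A_i''-A_i'\equiv-\nabla_i\xi'_{i+1}\mod L_i.
  \end{equation}
  For the second formula we used that $[A_i'-A_i,\xi'_{i+1}]\in\g_{x,2r}\subset L_i$. Consider the bilinear forms
  \begin{displaymath}
    \beta_i(Y,Z)=B(Y,\nabla_iZ)=B(Y,DZ)+B([Z,Y],A_i).
  \end{displaymath}
  Since $Dt^m=mt^m$, they satisfy $\beta_i(Y,Z)+\beta_i(Z,Y)=mB(Y,Z)$.

  Put $\eta_i=[\xi_i',\xi_i]\in\g_{x,m}$. By \eqref{eq_BCH} we have $\ell(h_i'h_i)\equiv\xi_i'+\xi_i+\frac12\eta_i$ modulo $\g_{x,3r}$, and this space is orthogonal to $\g_{x,0}$ because $3r>m$. Moreover all $\eta_j$ are orthogonal to $A_i''-A_i\in\g_{x,r}$. Hence $2(\Phi(h'h)-\Phi(h')-\Phi(h))$ is equal to
  \begin{equation}\label{eq_three}
    \sum_iB(l_i,A_i''-A_i')-\sum_iB(l_i',A_i'-A_i)+\sum_iB(\eta_{i+1}-\eta_i,A_i).
  \end{equation}
  By \eqref{eq_increment} the first two terms give $-\sum\beta_i(l_i,\xi'_{i+1})+\sum\beta_i(l_i',\xi_i)$. To the third we add the telescoping sum $\sum\big(B(\xi_{i+1},D\xi'_{i+1})-B(\xi_i,D\xi_i')\big)=0$, which turns it into
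  \begin{displaymath}
    \sum_i\big(\beta_i(\xi_{i+1},\xi'_{i+1})-\beta_i(\xi_i,\xi_i')\big)=\sum_i\big(\beta_i(l_i,\xi'_{i+1})+\beta_i(\xi_i,l_i')\big).
  \end{displaymath}
  So \eqref{eq_three} equals $\sum\big(\beta_i(l_i',\xi_i)+\beta_i(\xi_i,l_i')\big)=m\sum B(l_i',\xi_i)$, as claimed.
\end{proof}

For a based bending put $U(h)=\psi(\Phi(h))\pi(v(h))$. For a constant bending put $U(g)=g_*$, using the isomorphism $\Ad(g):S(a)\to S(ga)$. By Proposition~\ref{prp_phase} and the invariance of $\Phi$, these formulas extend to a functor $U(h):\Ww(a)\to\Ww(b)$ on the whole groupoid. Note that $g_*$ is the identity for $g\in M_x$.

We compute $U$ on the bendings $h:a\to a$. For a small pair $(b,b')$ and $u\in K_b\cap K_{b'}$ put $\theta_{b,b'}(u)=\psi(B(\ell(u),A_b-A_{b'}))$. We claim that
\begin{equation}\label{eq_holonomy}
  U(h)=\theta_{a_0,a_k}(h_0)^{-1}\prod_{i=1}^k\theta_{a_{i-1},a_i}(h_i).
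\end{equation}
If $h$ is based, then $v(h)=0$ and $\Phi(h)=\sum_{i=1}^kB(\xi_i,A_{a_{i-1}}-A_{a_i})$, as required. The case $k=1$ then shows that the $\theta_{b,b'}$ are characters. It remains to treat $h=(u,1,\ldots,1)$. This is $h'=(1,u^{-1},\ldots,u^{-1})$ followed by the constant bending $u\in M_x$. Here $v(h')$ is in the radical and $\Phi(h')=-B(\ell(u),A_{a_0}-A_{a_k})$, which proves \eqref{eq_holonomy}.

The characters $\theta_{b,b'}$ are compatible with conjugation. We can thus choose a $G$-equivariant hermitian line bundle $\Ee$ on the set of small pairs such that the stabilizer of $(b,b')$ acts on $\Ee_{b,b'}$ by $\theta_{b,b'}^{-1}$. Bendings act on the Hilbert spaces
\begin{displaymath}
  \Vv(a)=\Ww(a)\otimes\Ee_{a_0,a_1}\otimes\cdots\otimes\Ee_{a_{k-1},a_k}\otimes\overline{\Ee_{a_0,a_k}},
\end{displaymath}
and by \eqref{eq_holonomy} the unitary $\Vv(a)\to\Vv(b)$ does not depend on the bending $a\to b$. This justifies the following definition.

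\begin{definition}
  We denote by $H(\sigma_1,\ldots,\sigma_k;\sigma)$ the common value of $\Vv(a)$ for the small polygons $a$ with sides in the orbits $\sigma_1,\ldots,\sigma_k$ and base in $\sigma$. It is zero if there is no such polygon.
\end{definition}

\subsection{The local categories}

For a cell $x\subset\Delta$, let $\Sigma_x$ be the finite set of orbits $[a,b]$ such that $|a|$ and $|b|$ share a face of type $x$. A tuple with sides in $\Sigma_x$ is automatically a small polygon, with base and diagonals in $\Sigma_x$. In particular $\Sigma_x$ spans a $*$-subalgebra $\Hh_x\subset\Hh$, whose unit $1_x$ is the sum of the $1_c$ with $x\leq c\subset\Delta$. If $y\leq x$ then $\Sigma_x\subset\Sigma_y$.

\begin{proposition}\label{prp_factor}
  Let $\sigma_1,\ldots,\sigma_k\in\Sigma_x$ and let $(j,j')$ be a diagonal. The maps $J_{jj'}$, together with the contraction of the two lines on the diagonal, define a unitary
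  \begin{multline*}
    \bigoplus_{\tau\in\Sigma_x}H(\sigma_{j+1},\ldots,\sigma_{j'};\tau)\otimes H(\sigma_1,\ldots,\sigma_j,\tau,\sigma_{j'+1},\ldots,\sigma_k;\sigma)\\
    \longrightarrow H(\sigma_1,\ldots,\sigma_k;\sigma).
  \end{multline*}
\end{proposition}

\begin{proof}
  The summand for $\tau$ is non-zero exactly when there is a polygon $a$ with the given sides and base and with $[a_j,a_{j'}]=\tau$. We first show that the isometry defined by $a$ does not depend on $a$. Another choice $b$ is obtained by a bending $h:a\to b$, and there is $g\in G$ taking $(a_j,a_{j'})$ to $(b_j,b_{j'})$. The pieces are then bent by
  \begin{displaymath}
    h'=(g,h_{j+1},\ldots,h_{j'}),\qquad h''=(h_0,\ldots,h_j,g,h_{j'+1},\ldots,h_k).
  \end{displaymath}
  The contraction of lines is equivariant, so we need $J_{jj'}(U(h')\otimes U(h''))=U(h)J_{jj'}$. The pair $(h,g)$ is a composite of pairs of three kinds. If all entries are equal, the identity holds by naturality of $J$. If $h_0=1$ and $h_{j+1}=\cdots=h_{j'}=g$, then $U(h')=1$, $\Phi(h)=\Phi(h'')$, and $v(h)$ is a rigid lift of $v(h'')$. If $h''$ is trivial, then $\Phi(h)=\Phi(h')$ and $v(h)=v(h')\in S'$. In the last two cases the identity is the intertwining property in Lemma~\ref{lem_weil}.

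  Now fix $a$ and let $h:a\to b$ be based. Inside $\Vv(a)$, the image of the summand for $[b_j,b_{j'}]$ is obtained by applying $\pi(v(h))^{-1}$ to the vectors fixed by $\pi(S_1^\perp)$. By Lemma~\ref{lem_param} the non-zero summands are indexed in this way by $S(a)/S_1$, which is dual to $S_1^\perp/\rad S(a)$. So their images are exactly the joint eigenspaces of $\pi(S_1^\perp)$, each occurring once.
\end{proof}

\begin{theorem}\label{thm_local}
  For every cell $x\subset\Delta$ there is a unitary multifusion category $\Gg_x$ with set of irreducible objects $\Sigma_x$, such that $\sigma\mapsto e_\sigma$ identifies its fusion algebra with $\Hh_x$. For $y\leq x$, the category $\Gg_x$ is a full subcategory of $\Gg_y$, with the same tensor product and associator.
\end{theorem}

\begin{proof}
  Let $\Gg_x$ be the category of finite dimensional $\Sigma_x$-graded Hilbert spaces, with
  \begin{displaymath}
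    \sigma_1\otimes\sigma_2=\textstyle\bigoplus_\sigma H(\sigma_1,\sigma_2;\sigma)\otimes\sigma.
  \end{displaymath}
  Proposition~\ref{prp_factor} identifies both bracketings of a triple product with $\bigoplus_\sigma H(\sigma_1,\sigma_2,\sigma_3;\sigma)\otimes\sigma$, and this defines a unitary associator. By Lemma~\ref{lem_assoc}, each of the five bracketings of a fourfold product has a well defined identification with $\bigoplus_\sigma H(\sigma_1,\ldots,\sigma_4;\sigma)\otimes\sigma$. Two adjacent bracketings share a diagonal. Gluing along this diagonal last, we see that the associator between them becomes the identity. This proves the pentagon equation. None of these data depends on $x$.

  For a triangle $a$ we have $\dim H(\sigma_1,\sigma_2;\sigma)=|S(a)|\,q^{-\nu(a)}$. By Lemma~\ref{lem_param}, $|S(a)|$ is the number of $b\in\XX$ with $[a_0,b]=\sigma_1$ and $[b,a_2]=\sigma_2$. By Lemma~\ref{lem_form} the dimension is therefore the coefficient of $e_\sigma$ in $e_{\sigma_1}e_{\sigma_2}$. In particular, tensoring with $1_x$ on either side is an equivalence. So a choice of unitaries $1_c\otimes1_c\to1_c$ makes $1_x$ a unit object \cite[Section~2.1]{EGNO}.

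  It remains to show that $\bar\sigma$ is conjugate to $\sigma=[a,b]$. Consider the quadrilateral $(a,b,a,b)$. For each of its diagonals the corresponding summand in Proposition~\ref{prp_factor} is one dimensional, so its image is the line of a Lagrangian. These two lines are not orthogonal. This means that the composite $\sigma\to(\sigma\otimes\bar\sigma)\otimes\sigma\to\sigma\otimes(\bar\sigma\otimes\sigma)\to\sigma$ through the units is non-zero. The same holds for $\bar\sigma$, and after rescaling we obtain a solution of the conjugate equations.
\end{proof}

\section{The global category}\label{sec_global}

We now assemble the categories $\Gg_x$. We first categorify the right $\Hh$-module $1_o\Hh$, with compatible actions of all the $\Gg_x$, and show that the result is free on one generator. Its endomorphisms then categorify $1_o\Hh1_o$. For a cell $f$ of $\Apt$ we write $\Gg_f$, $\Hh_f$, $\Sigma_f$, $1_f$ for the objects attached to its type.

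\subsection{The free module}

The \emph{gate} of a cell $f\subset\Apt$ is the chamber $c\geq f$ of $\Apt$ which is not separated from $o$ by any wall containing $f$. It is the unique chamber containing $f$ at minimal gallery distance from $o$. Enumerate the chambers $c_0=o,c_1,c_2,\ldots$ of $\Apt$ by non-decreasing gallery distance from $o$, and let $\Pp_j$ be the poset of all faces of $c_0,\ldots,c_j$. Then $\Pp_j\setminus\Pp_{j-1}$ consists of the cells with gate $c_j$. We denote by $\partial c_j\subset\Pp_{j-1}$ the poset of the other faces of $c_j$.

For $c\neq o$ the poset $\partial c$ is contractible. Indeed, the faces of $c$ correspond to the proper subsets $Z$ of its set of walls. The walls of $c$ separating it from $o$ form a non-empty subset $Z_0$, which is proper because an infinite Coxeter group has no longest element. The poset $\partial c$ corresponds to the $Z$ with $Z\cap Z_0\neq\emptyset$, and the inclusions $Z\supset Z\cap Z_0\subset Z_0$ contract it.

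The apartment $\Apt$ is a strict fundamental domain for $I$. So every basis element of $1_o\Hh$ has the form $e_\mu$, where $\mu=[a,b]$ with $|a|=o$ and $|b|\subset\Apt$, and the chamber $c(\mu)=|b|$ is uniquely determined. Let $\Pi_f$ be the finite set of those $\mu$ with $c(\mu)\geq f$.

\begin{lemma}\label{lem_gate}
  The set $\Pi_f$ spans a right $\Hh_f$-submodule of $1_o\Hh$. Let $c$ be the gate of $f$, and let $\mu\in\Pi_c$ and $\sigma\in\Sigma_f$ with $e_\mu e_\sigma\neq0$. Then $e_\mu e_\sigma=e_{\mu'}$ for some $\mu'\in\Pi_f$, and $\mu'\in\Pi_c$ only if $\sigma\in\Sigma_c$. Every $\mu'\in\Pi_f$ arises in this way.
\end{lemma}

\begin{proof}
  Let $\mu=[a,b]\in\Pi_f$ be written as above, and let $\sigma=[b,b']\in\Sigma_f$, so that $|b'|\geq f$. An element of $I$ taking $|b'|$ into $\Apt$ must fix $f$. Hence $[a,b']\in\Pi_f$, which is the first claim.

  Such an element also fixes the segment from a point of $f$ to a point of $o$. This segment enters $c$ immediately, so the element fixes $c$. If $|b|=c$ we may therefore assume that $|b'|\subset\Apt$. The walls separating $c$ from $|b'|$ contain $f$, so they do not separate $c$ from $o$. Thus \eqref{eq_additive} gives $e_\mu e_\sigma=e_{[a,b']}$, and $c([a,b'])=|b'|$ equals $c$ only if $\sigma\in\Sigma_c$. Finally, given $[a,b']\in\Pi_f$, we can take for $b$ any point over $c$.
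\end{proof}

\begin{definition}
  A \emph{diagram} over a poset of cells of $\Apt$ consists of $\Gg_f$-modules $\Mm_f$, of $\Gg_f$-module functors $R_{f'f}:\Mm_f\to\Mm_{f'}1_f$ for $f'<f$, and of isomorphisms of module functors $R_{f''f'}R_{f'f}\cong R_{f''f}$ which are associative on chains of four cells. The diagram is \emph{marked} if the irreducible objects of each $\Mm_f$ are labelled by $\Pi_f$, with the fusion rules of $1_o\Hh$, and if the functors preserve the labels.
\end{definition}

\begin{proposition}\label{prp_exist}
  There is a marked diagram over all cells of $\Apt$ such that $\Mm_o=\Gg_o$, and such that $R_{fc}$ exhibits $\Mm_f$ as induced from $\Mm_c$ whenever $c$ is the gate of $f$.
\end{proposition}

\begin{proof}
  Suppose that the diagram has been constructed over $\Pp_{j-1}$, and put $c=c_j$. We first add the cell $c$. If $j=0$ we take $\Mm_o=\Gg_o$. Otherwise, for $f\in\partial c$ the labels in $\Pi_c$ span a $\Gg_c$-submodule $\Mm_{f,c}\subset\Mm_f$, and the functors of the diagram restrict to equivalences between these submodules. Let $\Mm_c$ be their limit over $\partial c$, and let $R_{fc}$ be the projections. Since $\partial c$ is contractible, each $R_{fc}$ is an equivalence onto $\Mm_{f,c}$. We obtain a marked diagram over $\Pp_{j-1}\cup\{c\}$.

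  For the other cells $f$ with gate $c$, let $\Mm_f$ be the $\Gg_f$-module induced from $\Mm_c$, and $R_{fc}$ the inclusion. For $f'<f$, the equivalence \eqref{eq_ind_univ} provides $R_{f'f}$ together with an isomorphism $R_{f'f}R_{fc}\cong R_{f'c}$. It also provides a unique isomorphism $R_{f''f'}R_{f'f}\cong R_{f''f}$ for which the chain $f''<f'<f<c$ is associative. Associativity for a chain ending in $f$ can be tested after composing with $R_{fc}$, and then follows from associativity for the chains ending in $c$.

  It remains to mark $\Mm_f$. Let $\mu,\mu'\in\Pi_c$. For $\tau\in\Sigma_f$ we have $\dim\Hom(\mu',\mu\otimes\tau)=\langle e_\mu e_\tau,e_{\mu'}\rangle$. Indeed, for $\tau\in\Sigma_c$ this holds because $\Mm_c$ is marked, and otherwise both sides vanish by \eqref{eq_ind_hom} and Lemma~\ref{lem_gate}. Frobenius reciprocity then gives
  \begin{displaymath}
    \dim\Hom(\mu'\otimes\sigma',\mu\otimes\sigma)=\langle e_\mu e_\sigma e_{\sigma'}^*,e_{\mu'}\rangle=\langle e_\mu e_\sigma,e_{\mu'}e_{\sigma'}\rangle
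  \end{displaymath}
  for $\sigma,\sigma'\in\Sigma_f$. By Lemma~\ref{lem_gate} the non-zero objects $\mu\otimes\sigma$ are therefore irreducible, and $\mu\otimes\sigma\mapsto e_\mu e_\sigma$ labels the irreducible objects of $\Mm_f$ bijectively by $\Pi_f$. This labelling is $\Hh_f$-linear. The module functors $R_{f'f}$ preserve labels because they do so on $\Mm_c$.
\end{proof}

\subsection{Endomorphisms}

A \emph{global module} is a diagram $\Nn$ over the cells of $\Delta$ in which all functors $R_{yx}:\Nn_x\to\Nn_y1_x$ are equivalences. A morphism $T:\Nn'\to\Nn$ is a family of module functors $T_x:\Nn'_x\to\Nn_x$, together with isomorphisms $T_yR_{yx}\cong R_{yx}T_x$ of module functors which are compatible with composition of the $R_{yx}$. With compatible families of natural transformations, the morphisms form a category $\Fun(\Nn',\Nn)$.

For a cell $x\subset\Delta$ let $\Ff_x$ be the direct sum of the modules $\Mm_f$ of Proposition~\ref{prp_exist} over the cells $f\subset\Apt$ of type $x$. Its irreducible objects are labelled by the basis of $1_o\Hh1_x$. If $y<x$, each such $f$ has a unique face of type $y$, so the $R_{f'f}$ assemble to label preserving functors $\Ff_x\to\Ff_y1_x$. These are equivalences, and $\Ff$ is a global module.

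\begin{proposition}\label{prp_free}
  For every global module $\Nn$, evaluation at $1_o\in\Mm_o$ is an equivalence $\Fun(\Ff,\Nn)\to\Nn_o$. The same holds in the linear setting.
\end{proposition}

\begin{proof}
  For a cell $f\subset\Apt$ of type $x$ put $\Aa_f=\Fun_{\Gg_x}(\Mm_f,\Nn_x)$. Composing with $R_{f'f}$ and using the equivalences of $\Nn$, we get restriction functors $\Aa_{f'}\to\Aa_f$ for $f'<f$. By definition $\Fun(\Ff,\Nn)$ is the limit of the $\Aa_f$ over all cells. By \eqref{eq_ind_univ}, the functor $\Aa_f\to\Aa_c$ is an equivalence when $c$ is the gate of $f$. In particular the limit over $\Pp_0$ is equivalent to $\Aa_o\simeq\Nn_o$. It is now enough to show that every object of the limit over $\Pp_{j-1}$ extends to $\Pp_j$, and that morphisms extend uniquely between any chosen extensions.

  Put $c=c_j$, and let $(T_f)$ be an object over $\Pp_{j-1}$. The restrictions of the $T_f$ to $\Aa_c$, for $f\in\partial c$, form a diagram of isomorphisms over a contractible poset. So there is $T_c\in\Aa_c$ with compatible isomorphisms to all of them. For each $f$ with gate $c$, choose $T_f\in\Aa_f$ with an isomorphism $T_f|_c\cong T_c$. For $f'<f$, the cocycle condition for $f'<f<c$ determines a unique isomorphism $T_{f'}|_f\cong T_f$. The remaining cocycle conditions can be tested in $\Aa_c$, where they hold by construction.

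  Likewise, a morphism over $\Pp_{j-1}$ has a unique compatible component at $c$, because $\partial c$ is non-empty and connected. This component lifts uniquely to each $\Aa_f$ with gate $c$, and compatibility is again tested in $\Aa_c$.
\end{proof}

We now allow $F$ to be an arbitrary non-archimedean local field with residue field $\FF_q$ and uniformizer $\varpi$. For a compact subgroup $P\supset K$ of $G$, let $p_P=[P:K]^{-1}1_P$ be the corresponding projection in $\Hh(G,K)$. Integration over $G$ is a character of $\Hh(G,K)$, which we denote by $\deg$.

\begin{lemma}\label{lem_deg}
  The only character of $\Hh(G,K)$ which is strictly positive on all $e_g$ is $\deg$.
\end{lemma}

\begin{proof}
  Let $d$ be such a character. Then $d(p_P)$ is a positive idempotent, so it equals $1$. In particular $d(e)=d(p_Iep_I)$ for all $e$. Since $\bG$ is simply connected, the Iwahori--Hecke algebra $p_I\Hh(G,K)p_I$ is generated by the $p_P$ with $P\supset I$ parahoric. So $d$ is unique.
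\end{proof}

\begin{theorem}\label{thm_main}
  Let $\bG$ be a split, simply connected, almost simple group, and let $F$ be a non-archimedean local field whose residue characteristic $p$ is odd and very good for $\bG$. Let $n\geq1$ be such that $p\nmid2n-1$ and $p\in\fp^n$; this always holds for $n=1$. Put $G=\bG(F)$ and $K=K(n)$.

  Then there is a rigid $C^*$-tensor category $\Cc$ whose irreducible objects $X_g$ are indexed by the double cosets $KgK$, such that $X_g\mapsto e_g$ is a $*$-isomorphism of the fusion algebra of $\Cc$ onto $\Hh(G,K)$. If $g\in\bG(\Oo)\lambda(\varpi)\bG(\Oo)$ with $\lambda$ dominant, and $\rho$ is half the sum of the positive roots, the dimension of $X_g$ is the integer
  \begin{displaymath}
    d(X_g)=[K:K\cap gKg^{-1}]^{1/2}=q^{\langle\rho,\lambda\rangle}.
  \end{displaymath}
\end{theorem}

\begin{proof}
  The condition $p\in\fp^n$ means that $\Oo/\fp^n\cong\FF_q[t]/t^n$. For two local fields with isomorphic rings $\Oo/\fp^n$, Kazhdan \cite{Kazhdan} defined a bijection between the sets of $K(n)$-double cosets which preserves $\lambda$. Ganapathy \cite[Section~3]{Ganapathy} proved that it is an isomorphism of Hecke algebras. So we may assume that $F=\FF_q(\!(t)\!)$.

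  Let $\Cc=\Fun(\Ff,\Ff)$, with composition as tensor product. By Proposition~\ref{prp_free} it is equivalent to $\Ff_o$ as a $*$-category. Hence it is a semisimple $C^*$-tensor category with simple unit, whose irreducible objects are indexed by the basis of $1_o\Hh1_o=\Hh(G,K)$.

  An object $T\in\Cc$ induces compatible operators on the spaces $1_o\Hh1_x$, hence an operator $[T]$ on $1_o\Hh$ which commutes with right multiplication by every $\Hh_x$. These algebras generate $1_o\Hh$ from $1_o$: if $c(\mu)\neq o$, apply Lemma~\ref{lem_gate} to a cell of $\partial c(\mu)$ and use induction along the enumeration of the chambers. So $[T]$ is left multiplication by the class of $T_o(1_o)$. As $[TT']=[T][T']$, the fusion rules are those of $\Hh(G,K)$.

  The matrix of $[T]$ has finitely many non-zero entries in each row and column, so every $T_x$ has a left and a right adjoint. Since $\Gg_x$ is rigid, these adjoints are linear module functors, and the units and counits are module transformations \cite[Section~7.12]{EGNO}. For $y<x$ the functor $T_y$ preserves the summand $\Ff_y1_x$ and its complement, and $R_{yx}$ identifies its restriction to this summand with $T_x$. So the adjoints form morphisms of global modules, and $T$ has duals in the linear version of $\Cc$. By Proposition~\ref{prp_free} the inclusion of $\Cc$ into its linear version is an equivalence. Hence $\Cc$ is rigid, and the fusion rules show that $X_{g^{-1}}$ is conjugate to $X_g$.

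  Finally $d=\deg$ by Lemma~\ref{lem_deg}, which gives the dimensions. The number $\langle\rho,\lambda\rangle$ is an integer because $\lambda$ lies in the coroot lattice.
\end{proof}

\begin{remark}
  The two conditions on $n$ have the same origin. The phase $\Phi$ uses the derivation $D$, which is only available in equal characteristic, and its curvature $\Omega$ carries the factor $m=2n-1$. We do not know whether either condition is necessary.
\end{remark}

\section{Properties and examples}\label{sec_appl}

In this last section $\Cc$ denotes the category of Theorem~\ref{thm_main}. We first derive two structural properties from its fusion rules. We then use Proposition~\ref{prp_free} to construct compact quantum groups.

\subsection{Subcategories and property (T)}

By a full tensor subcategory we mean one which is closed under subobjects, direct sums, tensor products and conjugates.

\begin{proposition}
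  The category $\Cc$ is finitely generated, and each of its proper full tensor subcategories has finitely many irreducible objects. It is not equivalent to the category $\Cc_f(K'<G')$ of \cite{AV} for any compact open subgroup $K'$ of a totally disconnected group $G'$.
\end{proposition}

\begin{proof}
  Full tensor subcategories correspond to subgroups between $K$ and $G$. The group $G$ is compactly generated, and its proper open subgroups are compact by a theorem of Tits \cite{Prasad}. This proves the first assertion.

  The category $\Cc_f(K'<G')$ has $\Rep(K')$ as a full tensor subcategory. If it were equivalent to $\Cc$, then either $K'$ would be finite or $\Cc\simeq\Rep(K')$. In the first case the dimensions of the irreducible objects would be bounded, and in the second the fusion rules would be commutative. But $q^{\langle\rho,\lambda\rangle}$ is unbounded, and the invertible objects of $\Cc$ form the non-abelian group $\bG(\Oo/\fp^n)$.
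\end{proof}

Recall from \cite{PV}, see also \cite[Section~2]{VV}, that property (T) is a condition on the admissible $*$-representations of the fusion algebra. It requires that whenever there are unit vectors $\zeta_j$ with $\|X\zeta_j-d(X)\zeta_j\|\to0$ for all objects $X$, there is a non-zero vector $\zeta$ with $X\zeta=d(X)\zeta$ for all $X$. We verify it for all $*$-representations, by the method of angles of Dymara and Januszkiewicz in the form due to Kassabov.

\begin{proposition}\label{prp_T}
  If $\bG$ has rank at least two, then $\Cc$ has property (T).
\end{proposition}

\begin{proof}
  Let $(m_{ij})$ be the affine Coxeter matrix. Its entries are finite by the assumption on the rank. Let $p_i$ be the projections attached to the minimal parahoric subgroups strictly containing $I$, and let $V_i$ be their ranges in a given representation. For $i\neq j$, the projections $p_i$, $p_j$ lie in the Hecke algebra of the dihedral group of order $2m_{ij}$, with parameter $q$. Its irreducible representations have dimension $1$ or $2$. In the two dimensional ones $p_i$ and $p_j$ have rank one, and
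  \begin{displaymath}
    \Tr(p_ip_j)=\kappa^2\cos^2(\pi l/m_{ij}),\qquad0<l<m_{ij}/2,\qquad\kappa=\frac{2\sqrt q}{q+1}<1.
  \end{displaymath}
  So the cosine of the angle between $V_i$ and $V_j$, taken modulo their intersection, is at most $\kappa\cos(\pi/m_{ij})$. The matrix $C=(-\cos(\pi/m_{ij}))$ is positive semidefinite in affine type. Hence $(1-\kappa)1+\kappa C$, which has $1$ on the diagonal and the negatives of our bounds elsewhere, is positive definite. Under this condition \cite[Theorem~1.2]{Kassabov} bounds $\operatorname{dist}(\zeta,\bigcap V_i)^2$ by a constant times $\sum_i\operatorname{dist}(\zeta,V_i)^2$.

  Since $d(p_i)=1$, the existence of almost invariant vectors implies that $\bigcap V_i$ contains a unit vector $\zeta$. It is fixed by $p_I$, and $p_I\Hh(G,K)p_I$ acts on it by $d$. So $\langle e\zeta,\zeta\rangle=d(e)$ for all $e\in\Hh(G,K)$. Applying this to $e$ and to $e^*e$ gives $e\zeta=d(e)\zeta$.
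\end{proof}

By \cite{Popa} and \cite{PV}, these categories give rise to subfactors of integer index whose standard invariant has property (T).

\subsection{Example: quantum doubles for $SL_2$}

Let $\Gamma(p)$ be the kernel of $SL_2(\ZZ)\to SL_2(\FF_p)$. The group $SL_2(\ZZ[1/p])$ is dense in $SL_2(\QQ_p)$ and meets $K(1)$ in $\Gamma(p)$. So the pairs $(SL_2(\ZZ[1/p]),\Gamma(p))$ and $(SL_2(\QQ_p),K(1))$ have the same double cosets and the same Hecke algebra.

\begin{corollary}
  For $p\in\{3,5,7,11\}$ there is a compact quantum group $\HH$ of Kac type whose irreducible representations are indexed by the double cosets of $\Gamma(p)$ in $SL_2(\ZZ[1/p])$, with the fusion rules given by \eqref{eq_basis}. In particular the Hecke algebra of the quantum Hecke pair $(\HH\bowtie\hat\HH,\HH)$ is isomorphic to $\Hh(SL_2(\ZZ[1/p]),\Gamma(p))$.
\end{corollary}

\begin{proof}
  We use the construction of $\Cc$ for $\bG=SL_2$, $n=1$ and $F=\FF_p(\!(t)\!)$. The alcove $\Delta$ has three vertices $y_0,y_1,y_2$ and two chambers $o=(y_0,y_1)$ and $o'=(y_1,y_2)$. The categories $\Gg_{y_0}$ and $\Gg_{y_2}$ are pointed with group $SL_2(\FF_p)$, and $\Gg_o$, $\Gg_{o'}$ correspond to Borel subgroups. For the polygons involved we have $S(a)=0$, while $\psi\circ\Phi$ and $\theta$ take values in the $p$th roots of unity. So the classes of the associators are $p$-torsion. The associator of $\Gg_{y_0}$ is even trivial, since $A_a=0$ for $a\in SL_2(\FF_p)K/K$.

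  We construct a global module $\Nn$. Let $\Nn_{y_0}=\Nn_o=\Hilb$, with irreducible object $\mu$. Let $\Nn_{y_1}$ be induced from $\Nn_o$, and put $\Nn_{o'}=\Nn_{y_1}1_{o'}$. We have $\Nn_{y_1}1_o=\Nn_o$ because $1_o\Gg_{y_1}1_o=\Gg_o$. The irreducible objects $\sigma$ of $1_o\Gg_{y_1}1_{o'}$ are permuted transitively by the invertible objects on either side. They have $\delta(\sigma)=1$, so $\sigma\otimes\bar\sigma$ and $\bar\sigma\otimes\sigma$ are sums of $p$ invertible objects. It follows that $\mu\otimes\sigma$ contains every irreducible object of $\Nn_{o'}$, that these are permuted transitively by the Borel subgroup, and that they occur with equal multiplicity. Since $\dim\End(\mu\otimes\sigma)=p$ is prime, there are exactly $p$ of them.

  An indecomposable module over a pointed category is given by a subgroup together with a trivialization of the associator on it \cite{Ostrik}. The subgroups of index $p$ in the Borel subgroup are conjugate and cyclic, so they have trivial Schur multiplier. Hence $\Nn_{o'}$ is the only indecomposable $\Gg_{o'}$-module with $p$ irreducible objects.

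  For $p=3,5,7,11$ the group $SL_2(\FF_p)$ has a subgroup of index $p$, namely the quaternion, binary tetrahedral, binary octahedral and binary icosahedral group respectively. Its order is prime to $p$, so it defines a $\Gg_{y_2}$-module $\Nn_{y_2}$ with $p$ irreducible objects. These are permuted transitively by the unipotent radical of the Borel subgroup. Thus $\Nn_{y_2}$ restricts to $\Nn_{o'}$. As there are no chains of three cells in $\Delta$, we have obtained a global module.

  By Proposition~\ref{prp_free}, the $\Cc$-module $\Fun(\Ff,\Nn)$ is equivalent to $\Hilb$. So $\Cc$ has a unitary fiber functor, and $\Cc\simeq\Rep(\HH)$ for a compact quantum group $\HH$ by Woronowicz's Tannaka--Krein duality \cite[Section~2.3]{NT}. Classical and quantum dimensions agree by Lemma~\ref{lem_deg}, so $\HH$ is of Kac type. The last assertion follows from \cite[Section~4.2]{SVV}, where $\Hh(\HH\bowtie\hat\HH,\HH)$ is identified with the algebra of characters of $\HH$.
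\end{proof}

\end{document}
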